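# Skein modules and quantum character varieties over general coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korinman and Murakami proved that the natural map $\iota$ from the Kauffman bracket skein module of a marked 3-manifold to Habiro's quantum character variety is an isomorphism over $\mathbb Q(q^{1/4})$. We show that it suffices to invert the quantum integers, and that this is optimal for $\mathbb Q$-algebras. When the marking lies on a sphere, we identify the quantum character variety over every field of characteristic zero, including at roots of unity, with the admissible skein module. In this setting we also determine the kernel and cokernel of $\iota$ at each cyclotomic prime, up to finite-dimensional spaces, and show that $\iota$ is surjective over $\mathbb Z[q^{\pm1/4}]$ only for punctured 3-spheres. The last result corrects a claim in the literature.

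## 1. Introduction

Put $\Lambda=\mathbb Z[q^{\pm1/4}]$, $K=\mathbb Q(q^{1/4})$, $A=q^{1/2}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Throughout, $R$ is a commutative $\Lambda$-algebra.

A *marked manifold* $\mathbf M=(M,D)$ is a compact connected oriented 3-manifold with a parametrised disc $D\subset\partial M$. We call it *spherical* if $D$ lies on a sphere component of $\partial M$. Removing a ball from a manifold $N$ and marking the new sphere gives a spherical marked manifold $N^\circ$. This is how closed manifolds enter the theory.

Let $S_R(M)$ be the Kauffman bracket skein module and $X_R(\mathbf M)$ the stated skein module. The latter is an $\mathcal O_q(SL_2)$-comodule. Write $\operatorname{Char}_R(\mathbf M)$ for its submodule of coinvariant vectors. Regarding links as stated tangles gives a map
$$\iota:S_R(M)\longrightarrow \operatorname{Char}_R(\mathbf M).$$

### Previous results

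Korinman and Murakami [KM, Theorems 1.1 and 1.2] identify $X_\Lambda(\mathbf M)$ with Habiro's quantum representation space [Hab], so that $\operatorname{Char}$ is his quantum character variety. They prove that $\iota$ is an isomorphism over $K$, and hence that its kernel over $\Lambda$ is torsion. For spherical $\mathbf M$ they prove $X_K=\operatorname{Char}_K$. Related results for generic $q$ are in [GJS, Hai]. For thickened marked surfaces, the gluing theorem of [CL1, KQ] shows that $\iota$ is bijective over any ring.

At roots of unity, Costantino and Lê [CL2] showed that several natural maps can fail to be injective, including those given by connected sum and by deleting a marked ball. For connected sums they construct kernel elements from closures of a Jones–Wenzl idempotent.

Two stronger statements have been asserted:

* $\iota$ is always surjective over $\Lambda$ [KM, Theorem 1.1(2)];
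* $\iota$ is injective over every ring when $\mathbf M=N^\circ$ with $N$ closed [Ko, Theorem 1.2(1)].

Both are false. Example 3 gives a short direct check.

### New results

Let $\Phi_e$ be the $e$-th cyclotomic polynomial and put $\psi_n=\prod_{e=2}^n\Phi_e(q^2)$. This polynomial is squarefree, and is the least common multiple of $[1],\dots,[n]$ up to a unit.

**Theorem A.** *For every $R$ and every $\mathbf M$, each element of $\ker\iota$ and of $\operatorname{coker}\iota$ is killed by some $\psi_n$. In particular, $\iota$ is an isomorphism if all $[n]$, $n\ge1$, are invertible in $R$. Conversely, if $\iota$ is surjective for every $\mathbf M$, then all $[n]$ are invertible in $R\otimes\mathbb Q$.*

Now let $R$ be a local $\mathbb Q$-algebra, for example a field of characteristic zero. Let $d$ be the order of $q^2$ in the residue field if this order is finite, and let $d=1$ otherwise. Put
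$$\delta=(-1)^{d-1}[d].$$
Let $J$ be the Jones–Wenzl idempotent on $d-1$ strands.

We use two variants of the skein module. The *admissible skein module* $S^{\rm adm}_R(M)$ is that of Costantino, Geer and Patureau-Mirand [CGP] for the tensor ideal generated by $J$; we recall it in §5. The *reduced skein module* $S_R^{\rm red}(M)$ is the quotient of $S_R(M)$ by all diagrams containing a box $J$.

**Theorem B.** *Let $\mathbf M$ be spherical and let $R$ be a $\mathbb Q$-algebra. Then $\operatorname{Char}_R(\mathbf M)$ is a direct summand of $X_R(\mathbf M)$ and commutes with every base change $R\to R'$. If $R$ is local, there is a natural isomorphism*
$$\operatorname{Char}_R(\mathbf M)\cong S^{\rm adm}_R(M).$$

For $d=1$ we have $S^{\rm adm}=S$. Thus Theorem B extends the Korinman–Murakami isomorphism for spherical markings to every value of $q$.

**Theorem C.** *Let $\mathbf M$ be spherical and let $R$ be a Noetherian local $\mathbb Q$-algebra. Let $\tau:\operatorname{Char}_R(\mathbf M)\to S=S_R(M)$ be the map that forgets admissibility. Then $\tau\iota=\delta$ and $\iota\tau=\delta$. Both $\ker\tau$ and $\operatorname{coker}\tau=S^{\rm red}_R(M)$ are finitely generated $R/\delta$-modules, and there is an exact sequence*
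$$0\to\ker\iota\to S[\delta]\to\ker\tau\to\operatorname{coker}\iota\to S/\delta S\to S_R^{\rm red}(M)\to0,$$
*where $S[\delta]=\{s\in S:\delta s=0\}$.*

Over $\mathbb C[q^{\pm1/4}]$, Theorem A splits $\ker\iota$ and $\operatorname{coker}\iota$ into eigenspaces of $q^{1/4}$, indexed by the roots of unity $\zeta$ with $\zeta^8\neq1$. For spherical $\mathbf M$, Theorem C identifies each eigenspace up to finite-dimensional spaces. For the kernel it is the whole $\zeta$-eigenspace of the skein module. For the cokernel it is the whole skein module specialised at $\zeta$.

Over a field of characteristic zero with $d\ge2$, Theorem C shows that $\iota$ factors through $S^{\rm red}$ and has finite rank. The vanishing on closures of $J$ is the phenomenon found in [CL2], and I claim no novelty for that vanishing.

**Theorem D.** *Take $R=\Lambda$.*

1. *For spherical $\mathbf M$, the map $\iota$ is surjective if and only if $M$ is $S^3$ with finitely many balls removed.*
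2. *Suppose $N$ is closed and $\pi_1N$ has infinitely many $SL_2(\mathbb C)$-characters, for instance because $b_1(N)>0$. Then for $\mathbf M=N^\circ$, neither $\ker\iota$ nor $\operatorname{coker}\iota$ is finitely generated.*

Theorems A–C use only standard skein theory and quantum $\mathfrak{sl}_2$. Theorem D also uses three deep results, which are stated in §7.

## 2. Conventions

### Representations

A *$U$-module* is an integrable module over Lusztig's divided-power form of $U_q(\mathfrak{sl}_2)$ over $R$. Equivalently, it is an $\mathcal O_q(SL_2)$-comodule [APW, Lu]. It has a weight decomposition $Y=\bigoplus_n Y_n$ with projections $1_n$, and $Y_n\cong Y_{-n}$. The operators $E^{(k)},F^{(k)}$ have degrees $\pm2k$, and each vector is killed by almost all of them. With quantum binomial coefficients,
$$E^{(a)}E^{(b)}=\begin{bmatrix}a+b\\a\end{bmatrix}E^{(a+b)},\qquad
E^{(a)}F^{(b)}1_n=\sum_{i\ge0}\begin{bmatrix}a-b+n\\ i\end{bmatrix}F^{(b-i)}E^{(a-i)}1_n. \tag{1}$$
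The first relation also holds for $F$.

Call $E^{(k)},F^{(k)}$ for $k\ge1$, and $1_n$ for $n\ne0$, the *augmentation operators*. Let $Y^U$ be their common kernel, the *invariants*. These are the coinvariant vectors of [KM]. Let $Y_U$ be the quotient of $Y$ by the sum of their images. The formation of $Y^U$ commutes with flat base change, and that of $Y_U$ with every base change.

Let $V=Rx\oplus Ry$ be the standard module, where $x$ and $y$ have weights $1$ and $-1$. The cup in $V\otimes V$ is a combination of $x\otimes y$ and $y\otimes x$ with unit coefficients. The cap is a perfect pairing. Over every $R$, they identify the Temperley–Lieb category with the full subcategory on the $V^{\otimes m}$. (This standard fact also follows from the proof of Lemma 7.) Let $\mathcal T$ be the ribbon category of direct summands of finite sums of the $V^{\otimes m}$. We identify $u\in W^U$ with a morphism $R\to W$.

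### Skein modules

We omit $R$ and $\mathbf M$ from the notation when they are fixed. Let $\mathcal F(V^{\otimes m})$ be the Kauffman bracket skein module of tangles in $M$ with $m$ prescribed endpoints on $D$. In particular $\mathcal F(R)=S$. Inserting a morphism $t:W'\to W$ in a collar of $D$ sends $f\in\mathcal F(W)$ to $f\circ t\in\mathcal F(W')$.

This functor extends to $\mathcal T$. By cabling, $\mathcal F(W)$ is also the skein module of $\mathcal T$-coloured ribbon graphs with one leg of colour $W$ on $D$.

The boundary relations of stated skein theory say that cups and caps can be moved through $D$. Therefore
$$X=\Big(\bigoplus_W\mathcal F(W)\otimes W\Big)\Big/\big\langle (f\circ t)\otimes v-f\otimes tv\big\rangle, \tag{2}$$
with $U$ acting on the second factor; see [KM, §4.4]. Here $W$ may run over the $V^{\otimes m}$ or over all of $\mathcal T$. For $u\in W^U$ we have $\iota(f\circ u)=[f\otimes u]$. Both $S$ and $X$ commute with base change.

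We use the following standard facts.

* **(F1)** For the marked boundary connected sum, juxtaposition gives an isomorphism of $U$-modules $X(\mathbf M_1)\otimes X(\mathbf M_2)\cong X(\mathbf M_1\wedge\mathbf M_2)$. For a genus $g$ handlebody, $X\cong\mathcal O^{\otimes g}$, where $\mathcal O=\mathcal O_q(SL_2)$ has the adjoint coaction. See [CL1] and [KM, §§4.1–4.2].
* **(F2)** Attaching a 2-handle away from $D$ induces surjections on $S$ and $X$. On $S$ the kernel is spanned by handle-slide relations. Attaching a 3-handle away from $D$ changes neither module. See [Pr] and (2).
* **(F3)** The skein module of the solid torus is the polynomial ring on its core [Pr]. That of $\mathbb{RP}^3$ is free on the empty link and $\kappa=\mathbb{RP}^1$ [HP].

## 3. An integral Reynolds operator

Consider the weight-zero extremal projector
$$\rho=\sum_{k\ge0}\frac{(-1)^k}{[k+1]}F^{(k)}E^{(k)}1_0 .$$
The following property is classical.

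**Lemma 1.** *Over $K$, the operator $\rho$ acts on each finite-dimensional $U$-module as the equivariant projection onto the invariants.*

*Proof.* For $v$ of weight zero, (1) gives
$$EF^{(k)}E^{(k)}v=[k+1]\big(F^{(k)}E^{(k+1)}+F^{(k-1)}E^{(k)}\big)v,$$
where $F^{(-1)}=0$. So $E\rho v$ telescopes to zero. Thus $\rho v$ is a highest weight vector of weight zero, and is invariant. The operator $\rho$ fixes invariants and preserves every submodule. Complete reducibility finishes the proof. ∎

**Proof of Theorem A, except for the converse.** The operator
$$p_n=\sum_{k=0}^{n-1}(-1)^k\frac{\psi_n}{[k+1]}F^{(k)}E^{(k)}1_0$$
has coefficients in $\Lambda$. So it acts on all $U$-modules over $R$ and commutes with morphisms. On invariants it acts as $\psi_n$.

For $m<2n$, weights show that $p_n=\psi_n\rho$ on $V^{\otimes m}$ over $K$. Hence $p_nV^{\otimes m}$ consists of invariants over $\Lambda$, and therefore over $R$.

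Let $z\in X^U$. Write $z=\sum_i[f_i\otimes v_i]$ with $v_i\in V^{\otimes m_i}$, and choose $n$ with all $m_i<2n$. Then
$$\psi_nz=p_nz=\sum_i[f_i\otimes p_nv_i]=\iota\Big(\sum_i f_i\circ p_nv_i\Big).$$

Now suppose $\iota(s)=0$. Then $s\otimes1$ is a finite sum of the relations in (2). Choose $n$ so that these involve only $V^{\otimes m}$ with $m<2n$. The map
$$\bigoplus_{m<2n}\mathcal F(V^{\otimes m})\otimes V^{\otimes m}\to S,\qquad f\otimes v\mapsto f\circ p_nv,$$
kills these relations and sends $s\otimes1$ to $\psi_ns$. So $\psi_ns=0$.

Finally, $\psi_n$ divides $[1][2]\cdots[n]$, so it is a unit when the quantum integers are. ∎

The converse is proved in §7.

## 4. The sphere relation

**Lemma 2.** *If $\mathbf M$ is spherical, then over every $R$,*
$$(q^n-1)X_n=0,\qquad (q-q^{-1})EX=(q-q^{-1})FX=0.$$

*Proof.* The double braiding on $X\otimes V$ is the identity. This is shown in [KM, §4.5], following [GJS], and we recall the argument.

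Place a small arc next to $f\in\mathcal F(W)$, obtaining $g=f\circ(1_W\otimes\cap)$. Sweep one leg of the arc around the back of the sphere. It comes back encircling all the other strands, with two added kinks. The kinks cancel the loop around the other leg, as the case $W=R$ shows. Thus $g$ is unchanged by the double braiding of $W$ with one leg. Since the cap is a perfect pairing, (2) gives the claim.

Let $\Pi$ act on $X_n\otimes V_{n'}$ by $q^{nn'/2}$. On $X\otimes V$ the $R$-matrix and its flip are
$$\mathcal R=\Pi\big(1+(q-q^{-1})E\otimes F\big),\qquad \mathcal R_{21}=\Pi\big(1+(q-q^{-1})F\otimes E\big).$$
The equation $\mathcal R=\mathcal R_{21}^{-1}$ reads
$$\Pi\big(1+(q-q^{-1})E\otimes F\big)=\big(1-(q-q^{-1})F\otimes E\big)\Pi^{-1}.$$
Comparing the parts that preserve, lower and raise the weight in $V$ gives the three identities. ∎

In particular, if $\mathbf M$ is spherical and all $q^n-1$, $n\ge1$, are invertible, then $X=X^U\cong S$.

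**Example 3.** Take $\mathbf M=(\mathbb{RP}^3)^\circ$ and $R=\Lambda$. Write $\kappa=f\circ\cup$ with $f\in\mathcal F(V\otimes V)$, and put
$$z=(q-q^{-1})[f\otimes(x\otimes y)].$$
This vector has weight zero. It is killed by $E$ and $F$ by Lemma 2, and by the higher divided powers for weight reasons. So $z$ is invariant.

On $V\otimes V$ we have $[2]\rho=-\cup\circ\cap$. Applying $p_2$ to $z$ therefore gives
$$[2]z=\varepsilon\,(q-q^{-1})\,\iota(\kappa)\qquad\text{for some }\varepsilon\in\Lambda^\times. \tag{3}$$
This agrees with the skein computation in the last remark of [KM, §4.5].

Here $S_\Lambda$ is free, so $\iota$ is injective by Theorem A. If $z$ were in the image of $\iota$, then (3) and (F3) would force $[2]$ to divide $q-q^{-1}$ in $\Lambda$. It does not, so $\iota$ is not surjective over $\Lambda$.

Specialising (3) to $\mathbb C$ with $q=i$ gives $\iota(\kappa)=0$. So $\iota$ is not injective there.

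The gap in the surjectivity proof in [KM, §4.4] is that a right exact functor is applied to a left exact sequence. This need not preserve exactness in the middle.

## 5. The admissible skein module

In this section and the next, $R$ is a local $\mathbb Q$-algebra unless stated otherwise, and $d,\delta,J$ are as in §1.

### The transfer

The ring $R$ is an algebra over the localisation $\mathcal A\subset K$ of $\mathbb Q[q^{\pm1/4}]$ at the preimage of the maximal ideal of $R$.

If $d=1$, every $[n]$ with $n\ge1$ is a unit of $\mathcal A$. If $d\ge2$, then $\mathcal A$ is a discrete valuation ring with uniformiser $\delta$, because quantum integers are squarefree. In that case $[n]$ is a unit when $d\nmid n$, and a unit multiple of $\delta$ when $d\mid n$ and $n\neq0$.

In both cases the operator
$$p=\delta\rho$$
has coefficients in $\mathcal A$. It acts on $U$-modules over $R$ and commutes with morphisms. In particular $p(z\otimes u)=pz\otimes u$ and $p(u\otimes z)=u\otimes pz$ for invariant $u$.

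By Lemma 1, $pT=Tp=0$ on $V^{\otimes m}$ for each augmentation operator $T$. This holds over $\mathcal A$, hence over $R$. It passes to every quotient $Y$ of a direct sum of tensor powers of $V$. All modules to which we apply $p$ are of this kind, and for them $p$ induces a map $Y_U\to Y^U$.

Let $j:S\to X_U$ be $\iota$ followed by the projection. Define
$$\tau:X_U\to S,\qquad \tau[f\otimes v]=f\circ pv.$$
This is well defined by (2). Since $p$ acts as $\delta$ on trivial modules,
$$\tau j=\delta,\qquad j\tau=\delta,\qquad \iota\tau[z]=pz\quad(z\in X). \tag{4}$$

**Proposition 4.** *If $\mathbf M$ is spherical, the projection $X^U\to X_U$ is an isomorphism.*

*Proof.* If $d=1$, then $p$ induces the inverse. Assume $d\ge2$. We apply Lusztig's quantum Frobenius by hand.

Since $q-q^{-1}$ is a unit, Lemma 2 gives $E=F=0$ on $X$, and $[n]X_n=0$. Hence $X_n=0$ unless $d\mid n$, and $\delta X_n=0$ for $n\ne0$. Also $[k]E^{(k)}=EE^{(k-1)}=0$, so $E^{(k)}=0$ unless $d\mid k$. The same holds for $F^{(k)}$.

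Put $\mathsf e=E^{(d)}$ and $\mathsf f=F^{(d)}$. Let $\epsilon=\pm1$ be the residue of $q^d$. By (1), the commutator $[\mathsf e,\mathsf f]$ acts on $X_{dm}$ by
$$\begin{bmatrix}dm\\ d\end{bmatrix}=\prod_{i=1}^d\frac{[d(m-1)+i]}{[i]}\equiv m\,\epsilon^{d(m-1)}\pmod\delta. \tag{5}$$
For $m=0$ both sides are exactly zero. For $m\neq0$ the element $\delta$ kills $X_{dm}$. So the commutator acts exactly by $m\epsilon^{d(m-1)}$.

Multiply $\mathsf e$ by $\epsilon^d$ on the sum of the $X_{dm}$ with $m$ even. Then $\mathsf e$ and $\mathsf f$ define an action of $\mathfrak{sl}_2(\mathbb Q)$ in which $X_{dm}$ has weight $m$. They are locally nilpotent, so this action is completely reducible. Thus
$$X=X^{\mathfrak{sl}_2}\oplus(\mathsf eX+\mathsf fX).$$
By (1) and (5), $E^{(kd)}$ and $F^{(kd)}$ are unit multiples of $(E^{(d)})^k$ and $(F^{(d)})^k$. So the first summand is $X^U$, and the second is the kernel of $X\to X_U$. ∎

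### The Steinberg ideal

Let $\mathrm{St}=JV^{\otimes(d-1)}$. It is defined over $\mathcal A$, and is free of rank $d$. Nested caps and cups give a self-duality with $\mathrm{ev}\circ\mathrm{coev}=\delta$. Since $\mathrm{St}$ is simple over $K$, Lemma 1 gives
$$p=\mathrm{coev}\circ\mathrm{ev}\quad\text{on }\mathrm{St}\otimes\mathrm{St}. \tag{6}$$
The pairing $\mathrm{ev}$ is perfect, so we can fix $w\in\mathrm{St}\otimes\mathrm{St}$ with $\mathrm{ev}(w)=1$.

The next lemma is the analogue of the vanishing of Tate cohomology on projective modules.

**Lemma 5.** *If $Q$ is a direct summand of $\mathrm{St}\otimes Y$, then $p:Q_U\to Q^U$ is bijective.*

*Proof.* We may assume $Q=\mathrm{St}\otimes Y$. By duality, each $u\in Q^U$ equals $(1\otimes g)\mathrm{coev}(1)$ for some morphism $g:\mathrm{St}\to Y$. By (6), $u=p((1\otimes g)w)$. This proves surjectivity.

By duality again, the projection $\lambda:Q\to Q_U$ equals $(\mathrm{ev}\otimes1)(1\otimes h)$ for some morphism $h:Y\to\mathrm{St}\otimes Q_U$. For $z\in Q$, equation (6) gives
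$$(1\otimes h)(pz)=p\big((1\otimes h)z\big)=\mathrm{coev}(1)\otimes\lambda(z).$$
The vector $\mathrm{coev}(1)$ is part of an $R$-basis. So $pz=0$ implies $\lambda(z)=0$. ∎

Let $\mathcal I\subset\mathcal T$ consist of the direct summands of the modules $\mathrm{St}\otimes W$ with $W\in\mathcal T$. It is a tensor ideal.

Following [CGP], call a $\mathcal T$-coloured ribbon graph in $M$ *admissible* if some edge has its colour in $\mathcal I$. The module $S^{\rm adm}$ is spanned by isotopy classes of admissible graphs. Its relations are those local relations of $\mathcal T$, applied in a box, for which some $\mathcal I$-coloured edge is not entirely inside the box.

**Proposition 6.** *For every marked manifold there is a natural isomorphism $X_U\cong S^{\rm adm}$. Under it, $\tau$ is the forgetful map $S^{\rm adm}\to S$.*

*Proof.* Let $Q\in\mathcal I$, $f\in\mathcal F(Q)$ and $u\in Q^U$. Let $\langle f,u\rangle\in S^{\rm adm}$ be obtained by ending the leg of $f$ in a coupon $u$. Part of this leg lies outside any box used for a relation in $f$ or in $u$. So the bracket is well defined and bilinear, and
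$$\langle f\circ t,u\rangle=\langle f,tu\rangle\quad\text{for morphisms }t\text{ between objects of }\mathcal I. \tag{7}$$

Let $\Gamma$ be admissible. A *cut* of $\Gamma$ drags a small piece of an edge of colour $P\in\mathcal I$ to $D$, along a framed path in the complement of $\Gamma$. It presents $\Gamma$ as $\langle f,u\rangle$, with $Q=P\otimes P^*$ and $u$ the coevaluation. In particular the brackets span $S^{\rm adm}$.

*Step 1: a map $\Theta:S^{\rm adm}\to X_U$.* Given a cut, choose $z\in Q$ with $pz=u$ and put $\Theta(\Gamma)=[f\otimes z]$. By Lemma 5, $z$ exists and its choice does not matter.

To compare two cuts we use the argument familiar from modified traces [GPT]. By general position, two cuts $(f,u)$ and $(f',u')$ can be made disjoint. Performing both gives $g\in\mathcal F(Q\otimes Q')$ with $f=g\circ(1\otimes u')$ and $f'=g\circ(u\otimes1)$. Then
$$[f\otimes z]=[g\otimes(z\otimes u')],\qquad [f'\otimes z']=[g\otimes(u\otimes z')].$$
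Moreover $p(z\otimes u')=u\otimes u'=p(u\otimes z')$. By Lemma 5, the two classes agree in $X_U$.

For a defining relation of $S^{\rm adm}$, use the same cut in all terms, avoiding the box. The relation then holds in $\mathcal F(Q)$. So $\Theta$ is well defined.

The two-cut computation also applies with a coupon in place of one of the cuts. It gives
$$\Theta\langle f,pz\rangle=[f\otimes z]\qquad(Q\in\mathcal I,\ f\in\mathcal F(Q),\ z\in Q). \tag{8}$$

*Step 2: a map $\Xi:X_U\to S^{\rm adm}$.* Let $f\in\mathcal F(W)$ and $v\in W$. Choose $Q\in\mathcal I$, a morphism $t:Q\to W$, and $z\in Q$ with $tz=v$. One such choice is
$$Q=W\otimes\mathrm{St}\otimes\mathrm{St},\qquad t=1\otimes\mathrm{ev},\qquad z=v\otimes w.$$
Put $\Xi[f\otimes v]=\langle f\circ t,pz\rangle$. Two applications of (7) give
$$\langle f\circ t,pz\rangle=\langle f\circ(t\otimes\mathrm{ev}),p(z\otimes w)\rangle=\langle f\circ(1\otimes\mathrm{ev}),p(v\otimes w)\rangle.$$
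So the value is independent of the choices and bilinear in $(f,v)$.

If $(t,z)$ is a choice for $v$ and $s$ is a morphism, then $(st,z)$ is a choice for $sv$. Hence $\Xi$ respects (2). If $T$ is an augmentation operator, then $(t,Tz)$ is a choice for $Tv$, and $pTz=0$. Hence $\Xi$ is defined on $X_U$.

By Lemma 5 every bracket lies in the image of $\Xi$, so $\Xi$ is surjective. By (8), $\Theta\Xi=\mathrm{id}$. So $\Xi$ is an isomorphism. Forgetting admissibility sends $\Xi[f\otimes v]$ to $f\circ pv=\tau[f\otimes v]$. ∎

**Proof of Theorem B.** Let $R$ be any $\mathbb Q$-algebra. Both $X^U$ and $X_U$ commute with localisation, so Proposition 4 shows that $X^U\to X_U$ is an isomorphism. This splits the inclusion $X^U\subset X$. It also gives the base change statement, since $X_U$ commutes with base change. For local $R$, apply Proposition 6. ∎

## 6. Finiteness

We now show that $\tau$ has finitely generated kernel and cokernel. If $d=1$, both vanish by (4). So assume $d\ge2$.

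Let $\nabla_n$ be the quotient of $V^{\otimes n}$ by the images of all cups on adjacent strands, and put $\nabla_{-1}=0$. The module $\nabla_n$ is the degree $n$ part of the quantum plane. It is free on the monomials $x^ay^b$ with $a+b=n$. We have $\nabla_{d-1}\cong\mathrm{St}$.

The next lemma is a form of the first fundamental theorem of invariant theory; compare [FK]. We include a proof that is valid over any ring.

**Lemma 7.** *The invariants of $\nabla_{n_1}\otimes\cdots\otimes\nabla_{n_r}$ are spanned by the images of cup diagrams in $V^{\otimes(n_1+\dots+n_r)}$.*

*Proof.* Order the monomials $\bigotimes_i x^{a_i}y^{b_i}$ lexicographically by $(b_1,\dots,b_r)$. Let $z\ne0$ be invariant, and let $\bigotimes_i x^{a_i}y^{b_i}$ be its least monomial. Put $m_i=\sum_{l<i}(a_l-b_l)$. We claim that $b_i\le m_i$.

Let $z_i\in\nabla_{n_i}\otimes\cdots\otimes\nabla_{n_r}$ be the coefficient in $z$ of the first $i-1$ factors of this monomial. It is nonzero of weight $-m_i$, and
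$$z_i=x^{a_i}y^{b_i}\otimes z_{i+1}+(\text{terms with a higher power of }y\text{ in the first factor}).$$
The coefficient of $x^{a_i}y^{b_i}$ in $F^{(k)}z_i$ is a unit times $F^{(k)}z_{i+1}$. By induction on $i$, all $F^{(k)}$ with $k\ge1$ kill $z_i$.

So the submodule generated by $z_i$ has weights at least $-m_i$. By symmetry its weights are at most $m_i$. On the other hand, the coefficient of $x^{n_i}$ in $E^{(b_i)}z_i$ is a unit times $z_{i+1}\ne0$. Hence $2b_i-m_i\le m_i$, which proves the claim.

Since $z$ has weight zero, the word $y^{b_1}x^{a_1}\cdots y^{b_r}x^{a_r}$ is therefore a Dyck word, with $x$ opening and $y$ closing. Take its cup diagram. No cup has both ends in the same block.

In the expansion of this diagram, the term with $x$ at every left end gives the least monomial of $z$, with a unit coefficient. Every other term reverses some cups. The first block affected contains only left ends of reversed cups, so its power of $y$ increases. Thus all other terms give larger monomials.

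Subtracting a multiple of this diagram from $z$ removes its least monomial and introduces only larger ones. Repeating the process proves the lemma. ∎

**Lemma 8.** *Let $n\ge d-1$, and let $Z$ be a tensor product of modules $\nabla_m$. Then $p$ is injective on $(\nabla_n\otimes\nabla_n\otimes Z)_U$.*

*Proof.* There is an exact sequence of $U$-modules, free over $R$,
$$0\to\nabla_{d-2}\otimes\nabla_{n-d}\to\mathrm{St}\otimes\nabla_{n-d+1}\to\nabla_n\to0. \tag{9}$$
The first map inserts a cup between the factors, and the second is multiplication. Right exactness follows from the definition of $\nabla_n$. The kernel of multiplication is free of rank
$$d(n-d+2)-(n+1)=(d-1)(n-d+1),$$
which is the rank of the left term. So the first map is injective.

Let $Z'$ be any tensor product of modules $\nabla_m$. By Lemma 7, the map $\mathrm{St}\otimes\nabla_{n-d+1}\otimes Z'\to\nabla_n\otimes Z'$ is surjective on invariants. Using Lemma 5, and the braiding to reorder factors, we conclude:

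$(*)$ In a tensor product of modules $\nabla_m$ having $\nabla_n$ as a factor, every invariant lies in the image of $p$.

Tensor (9) with $\nabla_n\otimes Z$ and write the result as $0\to Y'\to Q\to Y\to0$. Suppose $z\in Y$ and $pz=0$. Lift $z$ to $\tilde z\in Q$. Then $p\tilde z\in(Y')^U$, so by $(*)$ we have $p\tilde z=pz'$ for some $z'\in Y'$. By Lemma 5, $\tilde z-z'$ vanishes in $Q_U$. Hence $z$ vanishes in $Y_U$. ∎

**Proposition 9.** *Suppose $R$ is Noetherian. For every marked manifold, the kernel and cokernel of $\tau:X_U\to S$ are finitely generated, and $\operatorname{coker}\tau=S^{\rm red}$.*

*Proof.* Write $M$ as a handlebody $H\supset D$ with 2-handles and 3-handles attached away from $D$. Let $g$ be the genus of $H$.

*The cokernel.* By Proposition 6, the image of $\tau$ is spanned by admissible graphs. An $\mathcal I$-coloured edge factors through some $\mathrm{St}\otimes W$. So the image is the span of the diagrams containing $J$, and $\operatorname{coker}\tau=S^{\rm red}$.

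Its finite generation is standard. By (F2) it suffices to treat $H$. View $H$ as a thickened disc with holes, and choose $g$ arcs that cut the holed disc into a disc. The idempotent $J$ is the identity plus diagrams with fewer through strands. So in $S^{\rm red}(H)$, a multicurve meeting some arc at least $d-1$ times is a combination of multicurves with fewer intersections in total. Only finitely many multicurves without trivial components meet every arc at most $d-2$ times.

*The kernel for $H$.* Filter $\mathcal O$ by degree in its four generators. Matrix coefficients give an equivariant surjection
$$(V^{\otimes n})^*\otimes V^{\otimes n}\to\mathcal O_{\le n}/\mathcal O_{\le n-1}.$$
After identifying $V^*\cong V$, this map kills adjacent cups in either factor. So it factors through $\nabla_n\otimes\nabla_n$. By the PBW basis, the target is free of rank $(n+1)^2$. Hence it is isomorphic to $\nabla_n\otimes\nabla_n$.

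By (F1), $X(\mathbf H)$ therefore has an exhaustive filtration by $U$-submodules $Y^s$, finitely generated over $R$, with
$$Y^s/Y^{s-1}\cong\bigoplus_{n_1+\dots+n_g=s}\ \bigotimes_{i=1}^g(\nabla_{n_i}\otimes\nabla_{n_i}).$$
For $s>g(d-2)$, each summand has some $n_i\ge d-1$. By Lemma 8 and the braiding, $p$ is then injective on $(Y^s/Y^{s-1})_U$.

Suppose $z\in Y^s$ and $\tau[z]=0$. Then $pz=0$ by (4). If $s>g(d-2)$, it follows that $[z]$ has a representative in $Y^{s-1}$. Iterating, $\ker\tau_H$ lies in the image of $Y^{g(d-2)}$. So it is finitely generated.

*The kernel for $M$.* Let $\gamma_i$ be the attaching curves of the 2-handles. Shrink $H$ slightly, away from $D$, and add a thin 1-handle that runs in the resulting collar along an arc of $\gamma_i$. This gives a marked handlebody $\mathbf H_i$ with an embedding $\alpha_i:\mathbf H_i\to\mathbf H$. Sliding the new 1-handle over the $i$-th 2-handle gives a second embedding $\beta_i:\mathbf H_i\to\mathbf H$.

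The two embeddings are isotopic in $\mathbf M$. Every handle-slide relation has the form $\alpha_i(L)-\beta_i(L)$, where $L$ passes once over the new 1-handle.

Put $S'=\bigoplus_iS(H_i)$, $C'=\bigoplus_iX(\mathbf H_i)_U$ and $\sigma=\sum_i(\alpha_i-\beta_i)$. We obtain a commutative diagram
$$\begin{array}{ccccccc}
C'&\xrightarrow{\ \sigma\ }&X(\mathbf H)_U&\longrightarrow&X(\mathbf M)_U&\to&0\\
\downarrow\tau'&&\downarrow\tau_H&&\downarrow\tau_M\\
S'&\xrightarrow{\ \sigma\ }&S(H)&\longrightarrow&S(M)&\to&0.
\end{array}$$
By (F2), the bottom row is exact, and the top row is a complex whose second map is surjective.

Let $B=\tau_H^{-1}(\sigma S')$. Then $B/\sigma C'$ surjects onto $\ker\tau_M$. There is also an exact sequence
$$\ker\tau_H\longrightarrow B/\sigma C'\xrightarrow{\ \tau_H\ }\sigma S'/\sigma\tau'C'.$$
The left term is finitely generated. The right term is a quotient of $\operatorname{coker}\tau'$, so it is finitely generated too. As $R$ is Noetherian, $\ker\tau_M$ is finitely generated. ∎

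**Proof of Theorem C.** Identify $\operatorname{Char}$ with $X_U$ by Proposition 4, so that $\iota=j$. Equation (4) gives $\tau\iota=\delta$ and $\iota\tau=\delta$. Hence $\delta$ kills $\ker\tau$ and $\operatorname{coker}\tau$. They are finitely generated by Proposition 9. The six-term sequence is the kernel–cokernel sequence of the composite $\tau\iota=\delta$. ∎

## 7. Sharpness and integral coefficients

**Lemma 10.** *Let $\mathbf M$ be spherical, and suppose $\iota$ is surjective over some ring $R$. Let $k$ be an $R$-algebra that is a field of characteristic zero. Then $j$ is surjective over $k$. Moreover, over any field of characteristic zero with $d\ge2$, surjectivity of $j$ forces every diagram containing $J$ to vanish in $S$.*

*Proof.* By flatness, $\iota$ is surjective over $R\otimes\mathbb Q$. Over that ring $X^U\cong X_U$, by the proof of Theorem B, so $j$ is surjective. Surjectivity of $j$ is preserved by every base change.

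Over a field with $d\ge2$ we have $\tau j=\delta=0$. So if $j$ is surjective, then $\tau=0$. The image of $\tau$ is the span of the diagrams containing $J$. ∎

**Proof of the converse in Theorem A.** Suppose some $[n]$ is not a unit in $R\otimes\mathbb Q$. Then some residue field $k$ of $R\otimes\mathbb Q$ has $d\ge2$. Take $\mathbf M=(S^1\times D^2)^\circ$. The closure of $J$ along the core is a monic polynomial of degree $d-1$ in the core. It is nonzero in $S_k$ by (F3). By Lemma 10, $\iota$ is not surjective over $R$. ∎

For Theorem D we use the following results. In all three, $N$ is closed, connected and oriented.

* **(T1)** [DKS, Theorem 2.1]. If $A\in\mathbb C$ has order $2\ell$ with $\ell$ odd, then $\dim S_{\mathbb C}(N)$ is at least the number of $SL_2(\mathbb C)$-characters of $\pi_1N$. The dimension is infinite if there are infinitely many characters.
* **(T2)** [Ze] for $r=0$, and [GSZ] for $r\ge1$. If $H_1(N;\mathbb Z)\cong(\mathbb Z/2)^r$ and $\pi_1N$ has no irreducible $SL_2(\mathbb C)$-representation, then $N\cong\#^r\,\mathbb{RP}^3$. For $r=0$ this means $N\cong S^3$.
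* **(T3)** [GJS]. The vector space $S_K(N)$ is finite-dimensional.

**Proof of Theorem D(1).** For a punctured 3-sphere, (F2) reduces us to the ball, where $S=X=\Lambda$.

Conversely, suppose $\iota$ is surjective over $\Lambda$. By Lemma 10, $\mathbf M$ has the following property:

**(P)** The map $j$ is surjective over $\mathbb C$ for every value of $q^{1/4}\in\mathbb C^\times$.

We first show that if $N$ is closed and $N^\circ$ has (P), then $N\cong S^3$.

*Step 1: take $A=e^{i\pi/3}$.* Here $d=3$, and the loop value, the framing factor $-A^3$, and $A+A^{-1}$ all equal $1$. Also $J=1-\cup\circ\cap$. By Lemma 10, the two smoothings of any crossing agree in $S$. So the class of a link is unchanged by band moves, crossing changes, framing changes, and adding trivial circles.

Band moves turn any link into a knot, and the class of a knot depends only on its homotopy class. Thus $S$ is spanned by the values of a function $\phi:\pi_1N\to S$. A band move gives $\phi(ab)=\phi(ab^{-1})$, and hence $\phi(ab^2)=\phi(a)$. So $\phi$ factors through $H_1(N;\mathbb Z/2)$, and
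$$\dim S\le|H_1(N;\mathbb Z/2)|.$$

The right side is the number of characters of central representations. By (T1), there are no other characters. So $\pi_1N$ has no irreducible representation. Also every homomorphism $H_1(N)\to\mathbb C^\times$ takes values in $\{\pm1\}$, which gives $H_1(N)\cong(\mathbb Z/2)^r$. By (T2), $N\cong\#^r\,\mathbb{RP}^3$.

*Step 2: take $A=e^{i\pi/4}$.* Here $d=2$ and $J$ is a single strand. So the image of $\tau$ is the span of the nonempty links.

The modules $S$ and $X$ are graded by $H_1(M,D;\mathbb Z/2)=H_1(N;\mathbb Z/2)$. The $U$-action and the maps $j,\tau$ preserve this grading. By Lemma 10, all nonempty links vanish in $S(N)$. Hence $X(N^\circ)_U=j(S)$ is concentrated in degree zero.

On the other hand, the knot $\kappa$ is nonzero in $S(\mathbb{RP}^3)$ by (F3), and it lies in the image of $\tau$. So $X((\mathbb{RP}^3)^\circ)$ has a nonzero invariant functional $\lambda$ supported in the nonzero degree. By (F1), $\lambda^{\otimes r}$ is a nonzero invariant functional on $X(N^\circ)$ supported in degree $(1,\dots,1)$. This forces $r=0$, so $N\cong S^3$.

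*Step 3: other boundary components.* By (F2), property (P) survives filling unmarked boundary components with handlebodies.

Suppose $\partial M$ has a component $\Sigma$ of positive genus. Fill all the other unmarked components, obtaining $M'$. By "half lives, half dies", some class in $H^1(M';\mathbb Q)$ restricts nontrivially to $\Sigma$. Its restriction is a multiple of the Poincaré dual of a nonseparating simple closed curve $c$. Fill $\Sigma$ with a handlebody in which $c$ bounds a disc. The class extends over this handlebody. We obtain a manifold $N^\circ$ with (P) and $b_1(N)>0$, contradicting Steps 1 and 2.

So all boundary components of $M$ are spheres. Filling them gives $S^3$, again by Steps 1 and 2. ∎

**Proof of Theorem D(2).** Let $R$ be the localisation of $\mathbb C[q^{\pm1/4}]$ at $q^{1/4}=e^{i\pi/6}$. It is flat over $\Lambda$, and it is a discrete valuation ring with uniformiser $\delta=[3]$. Put $S=S_R(N)$ and let $T$ be its torsion submodule.

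By (T1), $S/\delta S$ is infinite-dimensional over $\mathbb C$. By (T3), $S/T$ is torsion-free of finite rank, so its reduction modulo $\delta$ is finite-dimensional. Hence $T/\delta T$ is infinite-dimensional.

If $T[\delta]$ had finite dimension $s$, every finitely generated submodule of $T$ would be generated by $s$ elements. This would give $\dim T/\delta T\le s$. So $S[\delta]=T[\delta]$ is also infinite-dimensional.

By Theorem C, $\ker\iota$ and $\operatorname{coker}\iota$ over $R$ are killed by $\delta$ and are infinite-dimensional over $R/\delta=\mathbb C$. So neither is finitely generated. By flatness, the same holds over $\Lambda$. ∎

## References

Statement numbers refer to the arXiv versions where an arXiv number is given.

* **[APW]** H. H. Andersen, P. Polo, K. Wen, *Representations of quantum algebras*, Invent. Math. 104 (1991).
* **[CGP]** F. Costantino, N. Geer, B. Patureau-Mirand, *Admissible skein modules*, arXiv:2302.04493.
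* **[CL1]** F. Costantino, T. T. Q. Lê, *Stated skein algebras of surfaces*, J. Eur. Math. Soc. 24 (2022).
* **[CL2]** F. Costantino, T. T. Q. Lê, *Stated skein modules of 3-manifolds and TQFT*, arXiv:2206.10906.
* **[DKS]** R. Detcherry, E. Kalfagianni, A. S. Sikora, *Kauffman bracket skein modules of small 3-manifolds*, arXiv:2305.16188.
* **[FK]** I. Frenkel, M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997).
* **[GJS]** S. Gunningham, D. Jordan, P. Safronov, *The finiteness conjecture for skein modules*, Invent. Math. 232 (2023).
* **[GPT]** N. Geer, B. Patureau-Mirand, V. Turaev, *Modified quantum dimensions and re-normalized link invariants*, Compos. Math. 145 (2009).
* **[GSZ]** S. Ghosh, S. Sivek, R. Zentner, *Rational homology 3-spheres and $SL(2,\mathbb C)$ representations*, arXiv:2310.17965.
* **[Hab]** K. Habiro, *A note on quantum fundamental groups and quantum representation varieties for 3-manifolds*, RIMS Kôkyûroku 1777 (2012).
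* **[Hai]** B. Haïoun, *Relating stated skein algebras and internal skein algebras*, SIGMA 18 (2022).
* **[HP]** J. Hoste, J. H. Przytycki, *The $(2,\infty)$-skein module of lens spaces; a generalization of the Jones polynomial*, J. Knot Theory Ramifications 2 (1993).
* **[KM]** J. Korinman, J. Murakami, *Relating quantum character varieties and skein modules*, arXiv:2211.04252.
* **[Ko]** J. Korinman, *Skein modules of closed 3-manifolds define line bundles over character varieties*, arXiv:2501.02617.
* **[KQ]** J. Korinman, A. Quesney, *Classical shadows of stated skein representations at roots of unity*, Algebr. Geom. Topol. 24 (2024).
* **[Lu]** G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* **[Pr]** J. H. Przytycki, *Fundamentals of Kauffman bracket skein modules*, Kobe J. Math. 16 (1999).
* **[Ze]** R. Zentner, *Integer homology 3-spheres admit irreducible representations in $SL(2,\mathbb C)$*, Duke Math. J. 167 (2018).
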